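# A short proof of the gauge-symmetry criterion for semimartingales on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, De Vecchi, Morando and Ugolini gave a criterion, in terms of the characteristic triplet, for the law of a semimartingale on a Lie group to be invariant under predictable transformations of its increments. We give a short proof from textbook stochastic calculus. The right side of Itô's formula, as a map on test functions, turns products into brackets. Two applications of Taylor's formula then yield both the inverse transformation and the transformed triplet. We also show that the criterion need only be checked on deterministic step functions, and we correct a misprint in its drift term.

## 1. The theorem

### Setting

Let $N$ be an $n$-dimensional Lie group with unit $e$, and let $Y_1,\dots,Y_n$ be a basis of right-invariant vector fields. Fix a bounded, compactly supported Borel function $h:N\to\mathbb R^n$, smooth near $e$, with $h(e)=0$ and $Y_\beta h^\alpha(e)=\delta^\alpha_\beta$. A topological group $\mathcal G$ acts on $N$ by smooth maps $\Xi_g$ fixing $e$. We assume that $\Xi_g(z)$ and its $z$-derivatives are jointly continuous.

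All filtrations satisfy the usual conditions, and semimartingales in $N$ start at $e$. Predictable objects are indexed by $t>0$. "Locally" means on each interval $(0,\tau_m]$, for some stopping times $\tau_m\uparrow\infty$. Repeated indices are summed. We write $H\cdot S$ for a stochastic integral and $W*\mu$ for an integral against a random measure.

For a semimartingale $Z$ in $N$, put $J^Z_t=Z_tZ_{t-}^{-1}$. Let $\mu^Z$ have a unit mass at each $(t,J^Z_t)$ with $J^Z_t\ne e$. The **triplet** $(b,A,\nu)$ of $Z$ is defined as in [1, Definition 4.1], with the usual normalizations. The measure $\nu$ is the compensator of $\mu^Z$. The processes $b,A$ are predictable, of finite variation and null at $0$, and $A$ is continuous. For all bounded smooth $f,f'$, the following are local martingales:

$$[f(Z),f'(Z)]^c-(Y_\alpha f\,Y_\beta f')(Z_-)\cdot A^{\alpha\beta},\tag{1}$$

$$\begin{aligned}f(Z)-f(e)&-Y_\alpha f(Z_-)\cdot b^\alpha-\tfrac12Y_\alpha Y_\beta f(Z_-)\cdot A^{\alpha\beta}\\&-\sum\big(\Delta f(Z)-h^\alpha(J^Z)Y_\alpha f(Z_-)\big).\end{aligned}\tag{2}$$

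The filtration is **generalized natural** for $Z$ if this triplet is predictable for the natural filtration of $Z$.

A **gauge** is a predictable $\mathcal G$-valued process $G$ that locally takes values in a compact set. We write $X=G\diamond Z$ for the solution of $dX=\Xi_G(dZ)$, an equation spelled out in (6) below. As in [1], it is a standing assumption that such equations have solutions defined for all times. We shall prove uniqueness.

Fix a smooth map $k:N\to\mathbb R^n$ with $k(\exp a^\alpha Y_\alpha)=a$ for small $a$. Put

$$\Gamma^\alpha_{g,\beta}=Y_\beta(k^\alpha\circ\Xi_g)(e),\qquad O^\alpha_{g,\beta\gamma}=Y_\beta Y_\gamma(k^\alpha\circ\Xi_g)(e).$$

These are the coefficients of [1], read in exponential coordinates. Only the part of $O$ symmetric in $\beta,\gamma$ matters. Define $T_G(b,A,\nu)=(\tilde b,\tilde A,\tilde\nu)$, path by path, by

$$\begin{aligned}
\tilde b&=\Gamma_G\cdot b+\tfrac12O_{G,\beta\gamma}\cdot A^{\beta\gamma}+(h\circ\Xi_G-\Gamma_Gh)*\nu,\\
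d\tilde A&=\Gamma_G\,dA\,\Gamma_G^{\top},\\
\tilde\nu&=\text{the image of $\nu$ under }(t,z)\mapsto(t,\Xi_{G_t}z).
\end{aligned}\tag{3}$$

Let $C=(b,A,\nu)$ be a triplet of predictable functionals on the space of càdlàg paths in $N$. A law **solves** $C$ if, under it, the coordinate process is a semimartingale with triplet $C$ in its natural filtration. Fix a solution $P$. If it is the only one, we say that $C$ **determines** $P$.

A pair $(Z,G)$ on any filtered probability space is **admissible** if $Z$ has law $P$, the filtration is generalized natural for $Z$, and $G$ is a gauge. The law $P$ is **gauge symmetric** if $G\diamond Z$ has law $P$ for every admissible pair.

### Statement

**Theorem.** *For an admissible pair $(Z,G)$ and $X=G\diamond Z$, consider the identity*

$$C(X)=T_G\,C(Z)\quad\text{a.s.}\tag{$\star$}$$

**(a)** *If $P$ is gauge symmetric, then $(\star)$ holds for every admissible pair whose filtration is also generalized natural for $X$.*

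**(b)** *If $C$ determines $P$ and $(\star)$ holds for every admissible pair, then $P$ is gauge symmetric.*

**(c)** *Let $\mathbb P$ be an admissible law on the canonical space of [1], whose points are pairs of paths $\omega=(\omega_A,\omega_B)=(Z,G)$. Put $\Lambda=(X,G)$ and $\mathbb P'=\Lambda_*\mathbb P$. Let $\Lambda'=(\omega_B^{-1}\diamond\omega_A,\omega_B)$, computed under $\mathbb P'$, and let $\pi_A$ be the first projection. Then $(\star)$ is equivalent to*

$$C(\omega_A)=T_{\omega_B}\,C(\pi_A\Lambda'\omega)\quad\mathbb P'\text{-a.s.}\tag{4}$$

*In the situation of (a), if the right side is a measurable function of $\omega_A$ alone, then (4) holds $P$-a.s.*

**(d)** *In (b), it is enough to assume $(\star)$ for the pairs described in (a). It is even enough to assume it when $G$ is a deterministic left-continuous step function with finitely many steps.*

### Previous work and what is new

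Parts (a)–(c) are the main theorem of Albeverio, De Vecchi, Morando and Ugolini [1, Theorem 4.5], which first appeared in [2]. We follow the arXiv version of [1], except for a misprint in the drift term that is treated in Section 6. We know of no other proof.

The proof in [1] rests on four preparatory steps:

- an extension lemma involving derivatives of a pseudoinverse (Lemma 2.7);
- a composition theorem, proved by term-by-term expansion and written out only in global coordinates (Theorem 2.9 and Lemma 2.10);
- a construction of the triplet through Nash's embedding theorem (Theorem 4.3);
- a computation of the transformed triplet, with the drift case omitted (Lemma 4.6).

Our main contribution is to replace these steps by the product rule (R3) below and two Taylor expansions. The argument covers every Lie group at once, and the transformed drift and covariance come from a single identity, (9). The final comparison of triplets is the same as in [1]. Sections 2–4 contain the whole proof of (a)–(c).

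Part (d), proved in Section 5, is an addition. The sufficiency clause of [1] can be read as asserting its first sentence, but the argument given there yields invariance only for pairs for which $(\star)$ is assumed. Our theorem covers both readings.

The ingredients have precedents. Formula (5) goes back to Émery [5]. Černý and Ruf [3] built a calculus on it in Euclidean space, including a composition rule and formulas for characteristics. Identifying an integral by its algebraic rules is standard in the Schwartz–Meyer calculus of continuous semimartingales [6, Chapter VI]; for jumps on manifolds see Picard [11] and Cohen [4]. Our process $L$ is a truncated form of the stochastic logarithm [7, 8]. Part (d) is analogous to Ocone's result on sign changes of martingales [10]. We use no result from these papers or from [1].

### Standard facts

Besides Whitney embeddings and tubular neighbourhoods, which already enter the definition of the equation in [1], we use the following facts [9, 12].

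- **(F1)** Itô's formula, and the basic properties of integrals of locally bounded predictable processes. These include dominated convergence and locality: $H\cdot S=0$ a.s. on any event on which $H\equiv0$.
- **(F2)** A semimartingale with bounded jumps is uniquely the sum of a local martingale and a predictable finite-variation process null at $0$. Both have bounded jumps.
- **(F3)** If $W$ is a predictable function and $W*\mu^Z$ has finite variation and locally bounded jumps, then its compensator is $W*\nu$.
- **(F4)** A semimartingale remains one in any smaller filtration to which it is adapted (Stricker's theorem). Integrals defined in both filtrations agree, and integrals computed on path space pull back to the corresponding integrals.

## 2. Substitution

Embed $N$ as a closed submanifold of $\mathbb R^d$, with coordinates $x^i$. Let $r$ be a smooth retraction of a neighbourhood onto $N$.

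Let $N'$ be another Lie group, embedded likewise. An **increment map** is a predictable family of smooth maps $\Theta_t(\omega,\cdot):N\to N'$ that preserve the unit and whose $C^2$ norm on each compact set is locally bounded. Compositions of increment maps are increment maps, and $\Xi_G$ is one.

When $N'=(\mathbb R,+)$ we speak of a **test function**. The basic example, for $f\in C^\infty(N)$, is

$$(D_Zf)_t(z)=f(zZ_{t-})-f(Z_{t-}).$$

A test function is **flat** if its first and second derivatives vanish at $e$.

Given a test function $\varphi$, put $\bar\varphi_t(y)=\varphi_t(r(y)Z_{t-}^{-1})$. Let $\varphi_i,\varphi_{ij}$ be the partial derivatives of $\bar\varphi$ at $y=Z_-$, and define

$$I_Z(\varphi)=\varphi_i\cdot Z^i+\tfrac12\varphi_{ij}\cdot[Z^i,Z^j]^c+\sum\big(\varphi(J^Z)-\varphi_i\,\Delta Z^i\big).\tag{5}$$

The summands are Taylor remainders of $\bar\varphi$. On each path and bounded time interval they are $O(|\Delta Z|^2)$, so the sum converges absolutely. We have four rules.

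- **(R1)** $I_Z(H\varphi+\psi)=H\cdot I_Z(\varphi)+I_Z(\psi)$ for locally bounded predictable $H$.
- **(R2)** $\Delta I_Z(\varphi)=\varphi(J^Z)$. If $\varphi$ is flat, then $I_Z(\varphi)=\varphi*\mu^Z$.
- **(R3)** $I_Z(\varphi\psi)=[I_Z(\varphi),I_Z(\psi)]$.
- **(R4)** $I_Z(D_Zf)=f(Z)-f(e)$.

The first two are read off from (5), and (R4) is Itô's formula for $f\circ r$. For (R3), note that $\bar\varphi$ and $\bar\psi$ vanish at $Z_-$. Hence $(\varphi\psi)_i=0$ and $(\varphi\psi)_{ij}=\varphi_i\psi_j+\varphi_j\psi_i$. Both sides of (R3) therefore equal $\varphi_i\psi_j\cdot[Z^i,Z^j]^c+(\varphi\psi)*\mu^Z$.

A semimartingale $X$ in $N'$ solves $dX=\Theta(dZ)$ if

$$X^i-X^i_0=I_Z\big((D_Xx^i)\circ\Theta\big)\quad\text{for all }i.\tag{6}$$

For $\Theta=\Xi_G$, this is the equation of [1, Definition 2.2], written with the extension $(x,y',y)\mapsto\Xi_g(r(y')r(y)^{-1})\,r(x)$, cut off away from $N^3$.

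**Lemma 1.** *If $dX=\Theta(dZ)$, then $J^X=\Theta(J^Z)$, and $I_X(\varphi)=I_Z(\varphi\circ\Theta)$ for every test function $\varphi$ on $N'$.*

*Proof.* Taking jumps in (6) gives $X=\Theta(J^Z)X_-$, which is the first claim.

Put $\xi^i=D_Xx^i$. The maps $\varphi\mapsto I_X(\varphi)$ and $\varphi\mapsto I_Z(\varphi\circ\Theta)$ agree on each $\xi^i$, by (R4) and (6). So they agree on each $\xi^i\xi^j$, by (R3). They also agree on flat functions, by (R2) and the first claim, because composition with $\Theta$ preserves flatness.

Now form $\bar\varphi$ along $X$. Since $\varphi(z)=\bar\varphi(X_-+\xi(z))$, Taylor's formula gives

$$\varphi=\varphi_i\,\xi^i+\tfrac12\varphi_{ij}\,\xi^i\xi^j+\text{a flat function}.$$

By (R1), the two maps agree on $\varphi$. ∎

**Corollary 2.** *Let $dX=\Xi_G(dZ)$ and $dX'=\Xi_{G'}(dZ)$. Then $X=X'$ a.s. on any event on which $G\equiv G'$. In particular, $G\diamond Z$ is unique. Moreover, $G^{-1}\diamond(G\diamond Z)=Z$.*

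*Proof.* The pair $(X,X')$ solves (6) in $N\times N$ with $\Theta=(\Xi_G,\Xi_{G'})$. Put $U=X^{-1}X'$. For $f\in C^\infty(N)$, apply (R4) and Lemma 1 to the function $f(x^{-1}x')$. This gives

$$f(U)-f(e)=I_Z\big((D_Uf)\circ\theta\big),\qquad \theta(z)=X_-^{-1}\,\Xi_G(z)^{-1}\,\Xi_{G'}(z)\,X_-.\tag{7}$$

Where $G\equiv G'$ we have $\theta\equiv e$. By locality, applied with $f=x^i$, we get $U\equiv e$ there.

Finally, Lemma 1 and (R4) give

$$I_X\big((D_Zx^i)\circ\Xi_{G^{-1}}\big)=I_Z(D_Zx^i)=Z^i-Z^i_0.$$

This says that $dZ=\Xi_{G^{-1}}(dX)$. ∎

By uniqueness and (F4), we may compute $G\diamond Z$ on path space, or in any smaller filtration for which $Z$ is adapted and $G$ is a gauge.

## 3. The triplet

Define the $\mathbb R^n$-valued semimartingale

$$L=L^Z=I_Z(k)+(h-k)*\mu^Z.$$

The sum converges absolutely because $h-k=O(|z-e|^2)$ near $e$. The jumps $\Delta L=h(J^Z)$ are bounded.

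**Lemma 3.** *For every test function $\varphi$,*

$$I_Z(\varphi)=Y_\alpha\varphi(e)\cdot L^\alpha+\tfrac12Y_\alpha Y_\beta\varphi(e)\cdot[L^\alpha,L^\beta]^c+\big(\varphi-Y_\alpha\varphi(e)\,h^\alpha\big)*\mu^Z.\tag{8}$$

*The triplet of $Z$ exists and is unique: $A=[L,L]^c$, and $b$ is the predictable finite-variation part of $L$.*

*Proof.* Taylor's formula along one-parameter subgroups gives

$$\varphi=Y_\alpha\varphi(e)\,k^\alpha+\tfrac12Y_\alpha Y_\beta\varphi(e)\,k^\alpha k^\beta+\rho,\qquad\rho\text{ flat}.$$

By the definition of $L$, (R3) and (R2),

$$I_Z(k)=L+(k-h)*\mu^Z,\quad I_Z(k^\alpha k^\beta)=[L^\alpha,L^\beta]^c+(k^\alpha k^\beta)*\mu^Z,\quad I_Z(\rho)=\rho*\mu^Z.$$

Adding these with (R1) gives (8).

Now let $b,A$ be any candidates, and put $R=[L,L]^c-A$. Apply (8) to $\varphi=D_Zf$. By (R4) and right invariance of the $Y_\alpha$, the processes (1) and (2) equal

$$(Y_\alpha f\,Y_\beta f')(Z_-)\cdot R^{\alpha\beta}\quad\text{and}\quad Y_\alpha f(Z_-)\cdot(L-b)^\alpha+\tfrac12Y_\alpha Y_\beta f(Z_-)\cdot R^{\alpha\beta}.$$

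They are local martingales if $R=0$ and $L-b$ is a local martingale. Such a $b$ exists and is unique, by (F2).

Conversely, suppose they are local martingales for $f,f'$ among the functions $\arctan x^i$. The matrix $(Y_\alpha\arctan x^i)$ has rank $n$, so it has a continuous left inverse. Integrating this inverse, evaluated at $Z_-$, shows first that $R$ is a local martingale. Being continuous and of finite variation, $R$ vanishes. The same integration then shows that $L-b$ is a local martingale. ∎

**Proposition 4.** *If $Z$ has triplet $(b,A,\nu)$, then $X=G\diamond Z$ has triplet $T_G(b,A,\nu)$.*

*Proof.* By Lemma 1, $W*\mu^X=(W\circ\Xi_G)*\mu^Z$ for every predictable $W\ge0$. So the compensator of $\mu^X$ is $\tilde\nu$. Next, Lemma 1 and (8) give

$$\begin{aligned}L^X&=I_Z(k\circ\Xi_G)+\big((h-k)\circ\Xi_G\big)*\mu^Z\\&=\Gamma_G\cdot L^Z+\tfrac12O_{G,\beta\gamma}\cdot A^{\beta\gamma}+(h\circ\Xi_G-\Gamma_Gh)*\mu^Z.\end{aligned}\tag{9}$$

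The last term has finite variation and locally bounded jumps. Hence $[L^X,L^X]^c=\tilde A$, and by (F3) the predictable finite-variation part of $L^X$ is $\tilde b$. Apply Lemma 3. ∎

**Lemma 5.** *Let $Z$ be any semimartingale in $N$ for which the filtration is generalized natural. Then its triplet is $C(Z)$ if and only if its law solves $C$.*

*Proof.* The integrands in $I_Z(k)$ are continuous functions of $Z_-$, so the integrals are limits in probability of Riemann sums. Thus $L$ and $A$ are adapted functionals of the path. These functionals depend only on the law of $Z$, and not on the filtration.

The other two characteristics are determined by requiring that $L-b$ and $p*\mu^Z-p*\nu$ be local martingales, for bounded Borel $p$ vanishing near $e$. These processes have bounded jumps, so stopping them when they leave a ball gives bounded martingales. By hypothesis they are adapted to the natural filtration of $Z$, so the stopped processes are martingales there too.

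The triplet is therefore the same in the natural filtration. In that filtration, whether $C(Z)$ has the required martingale properties depends only on the law of $Z$. ∎

## 4. Proof of (a), (b) and (c)

Let $(Z,G)$ be admissible. By Lemma 5, $Z$ has triplet $C(Z)$. By Proposition 4, $X$ has triplet $T_GC(Z)$.

**(a)** The process $X$ has law $P$, which solves $C$. By Lemma 5 its triplet is also $C(X)$. This is $(\star)$.

**(b)** By $(\star)$, $X$ has triplet $C(X)$, which is predictable for the natural filtration of $X$. By Lemma 5 the law of $X$ solves $C$, so it equals $P$. Note that this argument treats one pair at a time.

**(c)** By Corollary 2 and the remark after it, $\Lambda'\circ\Lambda=(G^{-1}\diamond X,G)=(Z,G)$ $\mathbb P$-a.s. So composing (4) with $\Lambda$ gives exactly $(\star)$. If both sides of (4) depend only on $\omega_A$, the exceptional set is null for the first marginal of $\mathbb P'$. In the situation of (a), this marginal is $P$. ∎

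## 5. Step functions suffice: proof of (d)

Let $\eta$ be a deterministic step gauge and let $X=\eta\diamond Z$. By Corollary 2 and the remark after it, $Z=\eta^{-1}\diamond X$ is adapted to the natural filtration of $X$. Hence $T_\eta C(Z)$ is predictable for that filtration, and $(Z,\eta)$ is one of the pairs described in (a). By the same remark, whether $(\star)$ holds for $(Z,\eta)$ does not depend on the space carrying $Z$.

It remains to prove the second sentence of (d). Assume that $C$ determines $P$ and that $(\star)$ holds for all such $\eta$. Fix $Z$ with law $P$ in a generalized natural filtration. Call a gauge $G$ *good* if $G\diamond Z$ has law $P$.

**Step 1: limits of good gauges are good.** Let $\mathsf d$ be a continuous pseudometric on $\mathcal G$ describing $C^2$ convergence of $\Xi_g$ on compact sets. Suppose that $\mathsf d(G^m_t,G_t)\to0$ for every $(\omega,t)$, and that locally $G$ and all the $G^m$ lie in a common compact set.

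Apply (7) with $G'=G^m$. The maps $\theta^m$ tend to the constant $e$ in $C^2$ on compact sets, with local bounds independent of $m$. Take $f$ of compact support. By right invariance of the $Y_\alpha$, the translates $z\mapsto f(zu)$, $u\in N$, have uniformly bounded derivatives on compact sets. Hence $(D_{U^m}f)\circ\theta^m\to0$ in the same sense.

Dominated convergence now applies to each term of (5). In the sum, the terms from small jumps are bounded by $c(\omega)|\Delta Z|^2$, uniformly in $m$. Thus $f(U^m_t)\to f(e)$ in probability. Taking bump functions at $e$, we get $U^m_t\to e$, and so $(G^m\diamond Z)_t\to(G\diamond Z)_t$ in probability. If every $G^m$ is good, so is $G$.

**Step 2: gauges with finitely many values are good.** Such a gauge has the form $G=F(1_{E_1},\dots,1_{E_l})$, with predictable sets $E_j$.

Suppose first that the $E_j$ lie in the algebra generated by the sets $B\times(s,\infty)$, $B\in\mathcal F_s$. Then $G$ has finitely many possible paths, each a step function $\eta$. On the event $\{G\equiv\eta\}$, Corollary 2 gives

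$$C(G\diamond Z)=C(\eta\diamond Z)=T_\eta C(Z)=T_GC(Z).$$

So $(\star)$ holds, and $G$ is good by the proof of (b).

This algebra generates the predictable $\sigma$-field. By Step 1, goodness is preserved under monotone limits in any one $E_j$. Apply the monotone class theorem to $E_1,\dots,E_l$ in turn.

**Step 3: all gauges are good.** If $G$ takes values in a compact set $K$, choose a finite $1/m$-net of $K$ for $\mathsf d$. Let $G^m$ be the first point of the net within $1/m$ of $G$. Steps 1 and 2 show that $G$ is good.

A general gauge is the limit, in the sense of Step 1, of the gauges equal to $G$ on $(0,\tau_m]$ and to the unit afterwards. ∎

In particular, if $C$ is deterministic and determines $P$, then $P$ is gauge symmetric exactly when $T_gC=C$ for every $g\in\mathcal G$. This recovers [1, Theorem 4.9] without its assumption that $\mathcal G$ is metrizable and second countable.

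## 6. The drift term as printed

In [1], the last term of $\tilde b$ is printed as

$$\big(h-\Gamma_G\,h\circ\Xi_{G^{-1}}\big)*\nu.\tag{10}$$

It becomes our term when $\nu$ is replaced by $\tilde\nu$. We show that the correction loses nothing and cannot be avoided.

**Necessity also holds as printed.** It is enough to show that gauge symmetry forces $\tilde\nu=\nu$. Let $p$ be bounded and Borel, vanishing near $e$, and put $V=p*\mu^X-p*\mu^Z$. By localization, consider a stopping time $\tau\le T$, with $T$ constant, up to which $V$ is bounded.

For a stopping time $\sigma\le\tau$, use the gauge equal to $G$ up to $\sigma$ and to the unit afterwards. Symmetry shows that $S=(p*\mu^Z)_T$ and $S+V_\sigma$ have the same law. With $c_m(x)=(-m)\vee(x\wedge m)$, dominated convergence gives

$$\mathbb E V_\sigma=\lim_m\mathbb E\big[c_m(S+V_\sigma)-c_m(S)\big]=0.$$

So $V$ is a local martingale, and its compensator $p*\tilde\nu-p*\nu$ vanishes. Hence $\tilde\nu=\nu$.

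**Sufficiency can fail as printed.** Take $N=\mathbb R$, $\mathcal G=(0,\infty)$, $\Xi_gz=gz$ and $h(z)=z1_{\{|z|\le1\}}$. Let $Z_t=t+\Pi_t$, where $\Pi$ is a standard Poisson process.

For a path $w$, put $u_t(w)=\lim_m m\,(w_{t-}-w_{t-1/m})$ if $w$ is nondecreasing on $[0,t)$ and the limit exists in $(0,\infty)$. Otherwise put $u_t(w)=1$. Then $u$ is predictable and locally integrable in $t$. Define $C$ by

$$db=\big(2u+1-u\,h(1/u)\big)\,dt,\qquad A=0,\qquad\nu(dt,dz)=dt\,\delta_{u_t}(dz).$$

Along $Z$ we have $u=1$ a.e., so $C(Z)$ is the triplet of $Z$. Along $X=G\cdot Z$ we have $u=G$ a.e., so $(\star)$ with the printed term (10) holds for every gauge.

Any process with triplet $C$ is the sum of its jumps, which are positive and locally finite in number, and of $\int v(u_t)\,dt$, where

$$v(u)=2u+1-u\,h(1/u)-h(u)=\begin{cases}u+1,&u<1,\\1,&u=1,\\2u,&u>1.\end{cases}$$

Its paths are increasing with derivative $v(u)$ a.e. Hence $u=v(u)$ a.e., which forces $u=1$ a.e. So $C$ determines the law of $Z$. Yet $2Z$ does not have that law.
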